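\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fhi}{\varphi}
\newcommand{\U}{\mathcal{U}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\PM}{\mathrm{PM}}
\newcommand{\NPM}{\mathrm{NPM}}

\title[Positive maximality and $k$-independence]{A shortcut on the wild side:\\ Positive maximality and the $k$-independence property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bailetti proved that a first-order theory with $\PM^{(k+1)}$ has the $k$-independence property $\IP_k$. We give a one-paragraph proof that passes directly from one definition to the other and uses no result except compactness. The argument needs only the patterns in which every condition has size $k+1$, and we show that these patterns characterize $\IP_k$. We also give a direct proof that the $\PM^{(k)}$ hierarchy is strict.
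\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Many dividing lines of classification theory forbid a configuration of definable sets in which some intersections are empty and others are not. In \cite{Bai}, Bailetti studied such configurations under the name of \emph{patterns of consistency and inconsistency}, and introduced properties asking a single formula to exhibit all the patterns of a given kind. Among them are the properties $\PM^{(k)}$, which concern the patterns that involve no negations and have inconsistency conditions of size $k$ (see Definition \ref{PMk}).

A different hierarchy starts from formulas with more groups of variables. The $k$-independence property $\IP_k$ (see Definition \ref{IPk}), introduced by Shelah \cite{She} and developed by Chernikov, Palac\'in and Takeuchi \cite{CPT}, asks for a definable family that cuts out every subset of a $k$-dimensional grid. The two hierarchies are linked by the following result.

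\begin{thm*}[Bailetti, {\cite[Theorem 6.11]{Bai}}; see Theorem \ref{main}]
Let $0<k<\omega$. Every $\PM^{(k+1)}$ theory has $\IP_k$.
\end{thm*}

Two proofs appear in \cite{Bai}. Both begin by translating $\PM^{(k+1)}$ into the realization of hypergraphs, with cliques as the consistent sets \cite[Proposition 6.3]{Bai}. The first then extracts a hypergraph-indexed indiscernible, using the Ramsey theorem of Ne\v{s}et\v{r}il and R\"odl \cite{NR}, and applies the characterization of $k$-dependence by collapse of indiscernibles \cite[Theorem 5.4]{CPT}. The second, which is the shortest proof known to us, notes that $\exists x\bigwedge_{j\leq k}\fhi(x;y_j)$ encodes every $(k+1)$-hypergraph, and applies the characterization of $\IP_k$ by encodings of partite hypergraphs \cite[Proposition 5.2]{CPT}.

In Section \ref{Sec-proof}, we prove the theorem without either translation. The point is that, for the formula just displayed, \emph{the definition of $\IP_k$ is already a list of consistency and inconsistency conditions}. These conditions are distinct sets of size $k+1$, so none contains another, and this is all that $\PM^{(k+1)}$ requires of a finite list. The witnessing formula is the one from Bailetti's second proof, which is the closest earlier work; it is also a term of Malliaris's characteristic sequence of $\fhi$ \cite{Mal}. What we contribute is the removal of all the intermediate results. Hypergraphs, cliques, generic structures and indiscernibles play no part in the proof.

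The remaining sections are complements, and the proof of the theorem does not depend on them. In Section \ref{Sec-uniform}, we show that the part of $\PM^{(k+1)}$ used in the proof is equivalent to $\IP_k$ at the level of theories. Related descriptions of $\IP_k$ exist. Day and Mutchnik \cite{DM} treat it with patterns of higher arity, and Kim \cite[Section 10.1]{Kim} characterizes it by positive configurations, using an argument attributed there to Day. We therefore claim no priority for the existence of such a characterization. In Section \ref{Sec-hierarchy}, we recover the strictness of the $\PM^{(k)}$ hierarchy, which is the application of the theorem in \cite{Bai}, again without results on $k$-dependence.

\section{Preliminaries}\label{Sec-prelim}

Throughout, $T$ is a complete first-order theory and parameters are taken from a monster model $\U\models T$, which we assume to be at least $(2^{\aleph_0})^+$-saturated. A single letter may denote a finite tuple of variables or of elements. A theory has one of the properties below if some formula has it.

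\subsection{Positive patterns}
We need only the positive case of \cite[Definitions 3.1, 3.2 and 3.5]{Bai}. We write $X$ for the condition denoted there by $(X,\emptyset)$, and we allow any finite index set in place of $n=\{0,\dots,n-1\}$.

\begin{defn}\label{patterns}
A \emph{positive pattern} on a finite set $V$ is a pair $(\C,\I)$ of families of non-empty subsets of $V$. The members of $\C$ are its \emph{consistency conditions} and those of $\I$ are its \emph{inconsistency conditions}.
\begin{enumerate}
\item The pattern is \emph{reasonable} if no member of $\I$ is contained in a member of $\C$.
\item A formula $\fhi(x;y)$ \emph{exhibits} the pattern if there are tuples $(b_v)_{v\in V}$ such that $\{\fhi(x;b_v) : v\in X\}$ is consistent for all $X\in\C$ and inconsistent for all $X\in\I$.
\end{enumerate}
\end{defn}

\begin{defn}[{\cite[Definition 6.1]{Bai}}]\label{PMk}
For $1<k<\omega$, a formula is $\PM^{(k)}$ if it exhibits each reasonable positive pattern whose inconsistency conditions all have size $k$. A theory with no such formula is $\NPM^{(k)}$.
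\end{defn}

\subsection{The $k$-independence property}

\begin{defn}[{\cite{She}; see \cite[Definition 2.1]{CPT}}]\label{IPk}
For $0<k<\omega$, a formula $\psi(z;y_0,\dots,y_{k-1})$ has $\IP_k$ if there are tuples $(b_{(j,i)})_{j<k,\,i<\omega}$ and $(b_s)_{s\subseteq\omega^k}$ such that, for all $s\subseteq\omega^k$ and $\bar\imath=(i_0,\dots,i_{k-1})\in\omega^k$,
\[\models\psi(b_s;b_{(0,i_0)},\dots,b_{(k-1,i_{k-1})})\iff \bar\imath\in s.\]
\end{defn}

\section{From \texorpdfstring{$\PM^{(k+1)}$ to $\IP_k$}{PM(k+1) to IPk}}\label{Sec-proof}

\begin{thm}\label{main}
Let $0<k<\omega$. If $\fhi(x;y)$ is $\PM^{(k+1)}$, then
\[\psi(z;y_0,\dots,y_{k-1})=\exists x\,\Big(\fhi(x;z)\land\bigwedge_{j<k}\fhi(x;y_j)\Big)\]
has $\IP_k$. In particular, every $\PM^{(k+1)}$ theory has $\IP_k$.
\end{thm}

\begin{proof}
Let $V=\Pow(\omega^k)\sqcup(k\times\omega)$. For $s\subseteq\omega^k$ and $\bar\imath\in\omega^k$, put
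\[X_{s,\bar\imath}=\{s,(0,i_0),\dots,(k-1,i_{k-1})\}\subseteq V.\]
By Definition \ref{IPk}, we need tuples $(b_v)_{v\in V}$ such that, for every pair $(s,\bar\imath)$,
\[\{\fhi(x;b_v) : v\in X_{s,\bar\imath}\}\text{ is consistent}\iff\bar\imath\in s.\]
Each of these requirements is first-order in the $b_v$, so by compactness it suffices to meet them for finitely many pairs. For each of those pairs, put $X_{s,\bar\imath}$ in $\C$ if $\bar\imath\in s$, and in $\I$ otherwise. Different pairs give different sets, all of size $k+1$, so none of the sets contains another. Hence $(\C,\I)$ is a reasonable positive pattern on a finite subset of $V$, with inconsistency conditions of size $k+1$. By $\PM^{(k+1)}$, the formula $\fhi$ exhibits it, and the witnesses meet the chosen requirements.
\end{proof}

\section{Uniform patterns}\label{Sec-uniform}

The consistency conditions in the above proof have the same size as the inconsistency conditions. We now check that patterns of this kind capture $\IP_k$ exactly.

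\begin{defn}
A positive pattern $(\C,\I)$ is \emph{$r$-uniform} if every member of $\C\cup\I$ has size $r$. Such a pattern is reasonable precisely when $\C\cap\I=\emptyset$.
\end{defn}

\begin{prop}\label{converse}
Let $0<k<\omega$. Then $T$ has $\IP_k$ if and only if some formula exhibits every reasonable $(k+1)$-uniform positive pattern.
\end{prop}

\begin{proof}
The proof of Theorem \ref{main} gives the implication from right to left.

For the other one, we concatenate witnesses, as in the standard coding of graphs in a theory with $\IP$ (cf.\ \cite[Lemma 2.2]{LS}). Let $\theta(z;y_0,\dots,y_{k-1})$ have $\IP_k$, with witnesses $b_{(j,i)}$ and $b_s$. Take $k+1$ copies $u^l=(z^l,y^l_0,\dots,y^l_{k-1})$, $l\leq k$, of the variables of $\theta$, take one further copy $w$, and define
\[\fhi(u^0,\dots,u^k;w)=\theta(z^k;y^0_0,\dots,y^{k-1}_{k-1})\land\bigvee_{l\leq k}u^l=w.\]
Given a reasonable $(k+1)$-uniform positive pattern $(\C,\I)$ on $n$, set, for $i<n$,
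\[s(i)=\{\bar\imath\in n^k : \{i_0,\dots,i_{k-1},i\}\in\C\},\qquad d_i=(b_{s(i)},b_{(0,i)},\dots,b_{(k-1,i)}).\]
The $d_i$ are pairwise distinct, since $s=\{(i,0,\dots,0)\}$ in Definition \ref{IPk} distinguishes $b_{(0,i)}$ from $b_{(0,i')}$ for $i'\neq i$.

Let $X\subseteq n$ have size $k+1$. Any realization of $\{\fhi(\bar u;d_i) : i\in X\}$ must list all the $d_i$ with $i\in X$, so it equals $(d_{i_0},\dots,d_{i_k})$ for some enumeration $i_0,\dots,i_k$ of $X$. A tuple of this form is a realization if and only if
\[\models\theta(b_{s(i_k)};b_{(0,i_0)},\dots,b_{(k-1,i_{k-1})}),\]
that is, if and only if $X\in\C$. As $\C\cap\I=\emptyset$, the tuples $(d_i)_{i<n}$ witness that $\fhi$ exhibits $(\C,\I)$.
\end{proof}

\begin{rem}
Thus, for theories, $\IP_k$ is what remains of $\PM^{(k+1)}$ when the restriction on size is imposed on the consistency conditions too.
\end{rem}

\section{The \texorpdfstring{$\PM^{(k)}$}{PM(k)} hierarchy}\label{Sec-hierarchy}

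The conclusions of this section are due to Bailetti \cite[Proposition 6.5, Corollary 6.12 and Example 6.13]{Bai}. For the first proposition we add one index to the pattern, and for the second we use a standard count of atomic diagrams. Fix $1<k<\omega$.

\begin{prop}\label{cone}
If $\fhi(x;y)$ is $\PM^{(k+1)}$, then $\fhi(x;y)\land\fhi(x;y')$ is $\PM^{(k)}$.
\end{prop}

\begin{proof}
Take a reasonable positive pattern on $n$ with inconsistency conditions of size $k$, and add the new index $n$ to each of its conditions. The result is reasonable and has inconsistency conditions of size $k+1$, so $\fhi$ exhibits it with some $b_0,\dots,b_n$. Then $\fhi(x;y)\land\fhi(x;y')$ exhibits the original pattern with $(b_ib_n)_{i<n}$.
\end{proof}

\begin{prop}\label{count}
If $T$ eliminates quantifiers in a relational language whose symbols have arity at most $k$, then $T$ is $\NPM^{(k+1)}$.
\end{prop}

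\begin{proof}
Suppose that $\fhi(x;y)$ is $\PM^{(k+1)}$. The formula $\exists x\bigwedge_{j\leq k}\fhi(x;y_j)$ is equivalent to a quantifier-free formula in a finite sublanguage. Hence the atomic diagram of $(b_i)_{i<n}$ in that sublanguage determines which $(k+1)$-element sets $X\subseteq n$ make $\{\fhi(x;b_i) : i\in X\}$ consistent. There are at most $2^{cn^k}$ such diagrams, with $c$ independent of $n$. However, every partition of the $(k+1)$-element subsets of $n$ into two families $\C$ and $\I$ is a reasonable pattern, so $\fhi$ exhibits it. This gives $\binom{n}{k+1}\leq cn^k$ for all $n$, which is impossible.
\end{proof}

\begin{eg}[Bailetti's $\PM^{(k)}$ and $\NPM^{(k+1)}$ theory]
Let $\K$ consist of the finite, possibly empty, structures partitioned by unary predicates $O$ and $P$, with a symmetric irreflexive relation $E\subseteq P^k$ and a relation $R\subseteq O\times P$, that satisfy
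\[\neg\exists x\,\exists v_0\dots v_{k-1}\,\Big(E(v_0,\dots,v_{k-1})\land\bigwedge_{j<k}R(x,v_j)\Big).\tag{$*$}\]
Any two points of a configuration violating $(*)$ occur together in a relation, so in a free amalgam such a configuration lies on one side. Thus the hereditary class $\K$ is closed under free amalgamation and has a Fra\"iss\'e limit $\M$. As the language is finite and relational, $\mathrm{Th}(\M)$ eliminates quantifiers (see \cite[Theorem 7.4.1]{Hod}). By Proposition \ref{count}, it is $\NPM^{(k+1)}$.

Now let $(\C,\I)$ be a reasonable positive pattern on $n$ with inconsistency conditions of size $k$. Let $P=n$, let $O$ be a disjoint copy of $\C$, let the edges of $E$ be the members of $\I$, and let $R(X,i)$ mean $i\in X$. Reasonableness gives $(*)$, so this structure embeds in $\M$. Over the image of $P$, the formula $R(x;y)$ exhibits $(\C,\I)$: the image of $O$ realizes the consistency conditions, and $(*)$ gives the inconsistency conditions. Hence $\mathrm{Th}(\M)$ is $\PM^{(k)}$.
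\end{eg}

\end{document}
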